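# Period doubling and chaos in the Taylor-Green dynamo with a mean drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full magnetohydrodynamic equations with the unmodified Taylor-Green force have period-doubled and chaotic dynamo states. The result holds for every magnetic Prandtl number above $\sqrt{24/35}$, in particular for Prandtl number one. The forcing wavenumber is large, the fluid carries a uniform drift, and a spatial symmetry is imposed. For any $m$, varying the forcing amplitude alone gives attracting states whose magnetic bursts have periods $1,2,4,\dots,2^m$, followed by an attracting set of positive topological entropy. The proof uses no numerical computation.

---

A moving conducting fluid can sustain a magnetic field against Ohmic decay. This dynamo effect accounts for the fields of planets and stars, which often vary irregularly in time. One would like to know how such irregularity arises under steady driving, and whether the routes to chaos seen in simulations belong to the untruncated equations. In this letter we study these questions for the Taylor-Green (TG) force.

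The incompressible magnetohydrodynamic (MHD) equations are

$$
\begin{aligned}
\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v&=-\nabla p+\mathbf B\cdot\nabla\mathbf B+\nu\nabla^2\mathbf v+\mathbf F,\\
\partial_t\mathbf B&=\nabla\times(\mathbf v\times\mathbf B)+\eta\nabla^2\mathbf B,\qquad \nabla\cdot\mathbf v=\nabla\cdot\mathbf B=0,
\end{aligned}\tag{1}
$$

in a periodic box of side $2\pi$. The magnetic Prandtl number is $P=\nu/\eta$. The means of $\mathbf v$ and $\mathbf B$ are conserved. We set the mean of $\mathbf B$ to zero and call the mean of $\mathbf v$ the drift.

TG forcing resembles the driving of the von Kármán sodium experiment [1], and Nore *et al.* [2] found numerically that it produces a dynamo. Yadav *et al.* [3] simulated it at $P=1$ with forcing wavenumber 2. In one window of the forcing amplitude they observed periods 1, 2, 4 and 8, and then chaos. Later simulations at $P=0.5$ found quasiperiodic routes instead [4].

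Rigorous results concern other settings. Recent fast dynamo theorems treat the linear induction equation with specially constructed flows [5]. Computer-assisted proofs give periodic Navier-Stokes flows under a TG-type force [6]. Cadiot [7] has proved chaos for the Kolmogorov force within a symmetry class, also with computer assistance and without a magnetic field. We know of no earlier proof of dynamo action under the TG force, or of period doubling or chaos in such a dynamo.

Our argument draws on two older lines of work. The first is the theory of long waves on cellular flows, which gives the magnetic $\alpha$-effect [8], the anisotropic kinetic $\alpha$-effect [9] and eddy viscosity [10]. Their joint description by a mean stress and a mean electromotive force follows [11]. The second is the resonant-wave model of Vyshkind and Rabinovich [12], whose period doubling was studied numerically in [13]. The idea of reducing that model to an interval map when the pump grows slowly is due to Hughes and Proctor [14]. Our contribution is to realise this mechanism in (1) and to control the errors.

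We use the TG force

$$
\mathbf F=F_0\,(\sin k_0x\cos k_0y\cos k_0z,\;-\cos k_0x\sin k_0y\cos k_0z,\;0).\tag{2}
$$

Let $k_0$ be even and let $\mathbf N\in\mathbb Z^3$ be primitive. Let $\mathcal X$ be the space of solenoidal $H^1$ fields with a given drift, for which $\mathbf v$ has wavevectors in $\Lambda=k_0\mathbb Z^3+2\mathbb Z\mathbf N$ and $\mathbf B$ has wavevectors in $\mathbf N+\Lambda$. This space is invariant under (1). For $k_0=2$ and $\mathbf N=(0,0,1)$ it contains the modes $\mathbf B(0,0,1)$ and $\mathbf B(0,0,3)$ in which the doublings of [3] were displayed.

In our solutions the field is a travelling wave whose amplitude bursts. We use a Poincaré section $\Sigma$, a piece of a level set of that amplitude, which is crossed once per burst. An invariant two-torus has *period* $n$ if it meets $\Sigma$ in $n$ disjoint circles that the return map permutes cyclically. Position along a circle is the phase of the wave.

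**Theorem.** *Let $P>\sqrt{24/35}$, let $m\ge0$ be an integer, and let $U_0>0$. There is a vector $\mathbf N$ with the following property. For every sufficiently large even $k_0$ there are a drift of magnitude less than $U_0\eta k_0$ and a strictly monotone sequence $F^{(0)},\dots,F^{(m)},F^{(c)}$, of order $\eta^2k_0^{11/4}$, such that (1)–(2) has in $\mathcal X$:*

*(a) a normally hyperbolic attracting torus of period $2^j$ when $F_0=F^{(j)}$;*

*(b) a compact attracting set of positive topological entropy when $F_0=F^{(c)}$.*

*On each of these sets the magnetic energy is bounded below by a positive constant. Each conclusion persists under small changes of $F_0$ and the drift.*

We first compute the transport coefficients of the laminar flow. We then locate a 1:2 resonance between a magnetic wave and a velocity wave, and finally analyse its dynamics.

Measure lengths in units of $1/k_0$ and times in units of $1/(\eta k_0^2)$. Put

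$$F_0=8\varepsilon\eta^2k_0^3,\qquad \mathbf n=\mathbf N/|\mathbf N|,\qquad q=|\mathbf N|/k_0,$$

and denote the drift in these units by $\mathbf U$. The force has Fourier coefficients $-i\varepsilon\mathbf f_k$ at the wavevectors $\mathbf k\in\{\pm1\}^3$, where $\mathbf f_k=(k_x,-k_y,0)$.

For small $\varepsilon$ and small constant vectors $\mathbf U,\mathbf B$, the implicit function theorem gives a steady cell-periodic solution $(\mathbf U+\tilde{\mathbf v},\mathbf B+\tilde{\mathbf b})$. Its fluctuations have zero mean and are analytic in the parameters. The constant $\mathbf B$ is only a device for computing coefficients; the laminar state has $\mathbf B=0$. Define

$$
T=\langle\tilde{\mathbf v}\tilde{\mathbf v}-\tilde{\mathbf b}\tilde{\mathbf b}\rangle,\qquad
\langle\tilde{\mathbf v}\times\tilde{\mathbf b}\rangle=\alpha(\mathbf U)\mathbf B+O(|\mathbf B|^3).
$$

Let $\Pi$ be the orthogonal projection onto $\mathbf n^\perp$. On this plane set

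$$
M\mathbf V=\Pi\,\partial_{\mathbf U}T[\mathbf V]\,\mathbf n\big|_{\mathbf B=0},\qquad \mathcal A\mathbf b=-\mathbf n\times\alpha\mathbf b,
$$

and let $Q(\mathbf B)$ be the part of $\Pi T\mathbf n$ quadratic in $\mathbf B$. These quantities are even in $\varepsilon$, because a translation reverses the force. We write $M=\varepsilon^2M_2+\varepsilon^4M_4+\cdots$, and similarly for the others. Each forced mode is linearly polarised, so $\alpha$ and $\mathcal A$ begin at order $\varepsilon^4$.

Now linearise about the laminar state. Velocity and magnetic perturbations decouple. They split into sectors with wavevectors $\mathbb Z^3+\kappa\mathbf n$, where $\kappa=jq$ and $|j|\le k_0/2$. The index $j$ is even for the velocity and odd for the field.

Fix a small $\kappa_0$. If $|\kappa|\ge\kappa_0$, the wavevectors stay away from zero because $\mathbf N$ is primitive. An energy estimate then gives decay for small $\varepsilon$. The same holds for $j=0$, since the drift is fixed.

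If $0<|\kappa|<\kappa_0$, analytic perturbation theory isolates two eigenvalues in each sector, and the rest remain strictly damped. Parametrise the corresponding invariant plane by its long-wave component. At $\kappa=0$ this plane consists of derivatives of the cell solution. Averaging the linearised equations over a cell, and omitting the Doppler term $-i\kappa\,\mathbf n\cdot\mathbf U$, gives the restricted operators

$$
\begin{aligned}
\mathcal M_V&=-P\kappa^2-i\kappa\,[M+i\kappa\mathcal V+O(\varepsilon^2\kappa^2)],\\
\mathcal M_B&=-\kappa^2-i\kappa\,[\mathcal A+O(\varepsilon^2\kappa)].
\end{aligned}\tag{3}
$$

The real matrix $\mathcal V=\varepsilon^2\mathcal V_2+O(\varepsilon^4)$ is the eddy-viscosity correction.

**Lemma 1.** *Let $P>\sqrt{24/35}$, $0<\theta_1<1$ and $L,U_0>0$. There are a rational direction $\mathbf n$ and a drift $|\mathbf U|<U_0$ such that:*

1. *$M_2=\mathbf r\otimes\boldsymbol\ell\ne0$ with $\boldsymbol\ell\cdot\mathbf r=0$, and $(\operatorname{tr}M_2,\det M_2)$ has rank two as a function of $\mathbf U$.*
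2. *$\mathcal A_4$ has an eigenvalue $\gamma+i\Gamma$ with $\Gamma>0$. We denote its right and left eigenvectors by $\mathbf r_B,\boldsymbol\ell_B$, with $\boldsymbol\ell_B\cdot\mathbf r_B=1$.*
3. *The number $\xi=\boldsymbol\ell\cdot\mathcal V_2\mathbf r/(2P\Gamma)$ satisfies $|\xi|>L$.*
4. *$\boldsymbol\ell\cdot M_4\mathbf r\ne0$.*
5. *The number*
$$
\mathcal K=\frac{(\boldsymbol\ell_B\cdot\partial_{\mathbf U}\mathcal A_4[\mathbf r]\,\bar{\mathbf r}_B)\,(\boldsymbol\ell\cdot Q_2(\mathbf r_B))}{\xi+2iP}
$$
*is nonzero, and $\theta_1<|\arg\mathcal K|<2\theta_1$.*

*Proof.* Write $\hat{\mathbf W}=(W_y,W_x,0)$. Take $0<\varphi<\pi/4$ and $\psi$ near $\varphi$. Abbreviate $s_\varphi=\sin2\varphi$ and $c_\varphi=\cos2\varphi$, and likewise for $\psi$. Put

$$
\mathbf m=(\cos\varphi,\sin\varphi,0),\qquad \mathbf u=(-\sin\varphi,\cos\varphi,0),
$$
$$
\mathbf n\parallel\mathbf n'=\mathbf m+c_\varphi\tan2\psi\;\mathbf e_z,\qquad
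\mathbf U_*=\mathbf u+e\,\mathbf m+c_\psi\mathbf e_z,\qquad e=\frac{s_\varphi-s_\psi}{c_\varphi}.
$$

The drift will be close to $\lambda\mathbf U_*$, with $\lambda>0$ small.

*The stress at order $\varepsilon^2$.* With $s=\mathbf k\cdot\mathbf U$ and $\beta=\mathbf k\cdot\mathbf B$, the first-order modes are

$$
\tilde{\mathbf v}_k=a_k\mathbf f_k,\qquad \tilde{\mathbf b}_k=\frac{i\beta}{3+is}\,a_k\mathbf f_k,\qquad
a_k=\frac{-i\varepsilon}{3P+is+\beta^2/(3+is)}.
$$

Mode $\mathbf k$ therefore contributes to $T_2$ the amount

$$\frac1{9P^2}\Big[1-\frac{s^2}{9P^2}-\frac{(1+2/P)\beta^2}{9}\Big]\mathbf f_k\mathbf f_k,$$

up to quartic terms. Summing over $\mathbf k$ shows that the quadratic part of $\Pi T_2\mathbf n$ is a positive combination of $\Pi\mathbf G(\mathbf U)$ and $\Pi\mathbf G(\mathbf B)$, where

$$
\mathbf G(\mathbf W)=(\mathbf W\cdot\mathbf W)\,n'_z\mathbf e_z+(\mathbf W\cdot\hat{\mathbf W})\,\hat{\mathbf m}.\tag{4}
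$$

We have $\hat{\mathbf U}_*+s_\psi\mathbf U_*=(c_\psi^2/c_\varphi)\mathbf n'$. To first order in $\lambda$, the vector $M_2\mathbf V$ is thus proportional to $\lambda(\mathbf U_*\cdot\mathbf V)\,\Pi\mathbf z$, where $\mathbf z=n'_z\mathbf e_z-s_\psi\hat{\mathbf m}$. Moreover

$$
\mathbf U_*\cdot\mathbf z=-e s_\varphi s_\psi,\qquad
\mathbf U_*\cdot\mathbf n'=\frac{s_\varphi(1-s_\varphi s_\psi)}{c_\varphi},\qquad
\frac{\mathbf n'\cdot\mathbf z}{|\mathbf n'|^2}=\frac{-e\,c_\varphi s_\psi}{1-s_\varphi s_\psi}.
$$

Hence $\mathbf U_*\cdot\Pi\mathbf z=0$, and the leading part of $M_2$ is nilpotent.

At $\psi=\varphi$ the gradients of its trace and determinant are nonzero multiples of

$$
c_\varphi^2\mathbf m-s_\varphi(c_\varphi\mathbf u-\mathbf e_z),\qquad (1+s_\varphi^2)\mathbf m+s_\varphi(c_\varphi\mathbf u-\mathbf e_z).
$$

These are independent. Since $M_2$ is odd in $\mathbf U$, property 1 holds exactly at some $\mathbf U=\lambda\mathbf U_*+O(\lambda^3)$. We normalise $\mathbf r$ to be of order one, so that $\boldsymbol\ell$ is of order $\lambda$. In the limit $\psi=\varphi$, $\lambda\to0$, we take $\mathbf r=\hat{\mathbf m}-\mathbf e_z$. Then $\boldsymbol\ell\parallel\mathbf n'\times\mathbf r$, and $\ell_z\neq0$ because $c_\varphi\ne0$.

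*The fields at higher order.* Once the pressure is removed, the second-order laminar velocity lies at the wavevectors $(\pm2,0,\pm2)$ and $(0,\pm2,\pm2)$. Each is fed by a single pair of forced modes. Up to complex conjugation there are four pairs, related by $z\to-z$ and $x\leftrightarrow y$. Under these reflections $T$ is a tensor and $\alpha$ is a pseudotensor.

It suffices to treat $\mathbf k=(1,1,1)$ and $\mathbf l=(1,-1,1)$, labelled 1 and 2. Evaluate $a_k,a_l$ at $\mathbf B=0$, and set

$$
S=s_1+s_2,\quad d=s_1-s_2,\quad \mathbf h=(1,0,-1),\quad G=|a_ka_l|^2,
$$
$$
D_j=3P+is_j,\quad D=8P+iS,\quad R_j=3+is_j,\quad R=8+iS.
$$

Keeping the terms linear in $\mathbf B$, equations (1) give

$$
\tilde{\mathbf v}_{k+l}=-\frac{2ia_ka_l}{D}\mathbf h,\qquad
\tilde{\mathbf v}^{(3)}_k=-\frac{4a_k|a_l|^2}{DD_1}\mathbf h,\tag{5}
$$
$$
\tilde{\mathbf b}_{k+l}=\frac{a_ka_l}{R}\Big[\frac{2(\beta_1+\beta_2)}{D}\mathbf h+4\Big(\frac{\beta_2}{R_2}-\frac{\beta_1}{R_1}\Big)\mathbf e_y\Big].
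$$

Let $\boldsymbol{\mathcal E}$ be the third-order part of $(\tilde{\mathbf v}\times\tilde{\mathbf b})_k$. It enters $\alpha$ only through $\mathbf f_k\times(i\mathbf k\times\boldsymbol{\mathcal E})=i\mathbf k\,(\mathbf f_k\cdot\boldsymbol{\mathcal E})$. Products of two horizontal fields therefore drop out. This disposes of all other second-order magnetic modes, which are horizontal. The pair contributes

$$
\mathbf f_k\cdot\boldsymbol{\mathcal E}=-\frac{4a_k|a_l|^2}{D}\Big(\frac{\beta_1+\beta_2}{R}+\frac{\beta_2}{\bar R_2}\Big).
$$

Adding the contributions at $\mathbf k$, $\mathbf l$ and $\mathbf k+\mathbf l$ gives the electromotive force $8G(e_1\mathbf k-e_2\mathbf l)$, where

$$
e_1=2\beta_1\operatorname{Re}\frac1{R_1}\operatorname{Im}\frac1{DD_1}
+\operatorname{Im}\Big[\frac1{DR_1}\Big(\frac{\beta_1+\beta_2}{R}+\frac{\beta_2}{\bar R_2}\Big)\Big]
+\operatorname{Im}\frac{\beta_1/R_1-\beta_2/R_2}{\bar DR},
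$$

and $e_2$ follows by exchanging the labels. The contribution to $\mathbf B\cdot\alpha\mathbf B$ is

$$
-\frac{16PG}{|D|^2}\Big[(g_-+g)(B_x+B_z)^2+(g_--g)B_y^2+2g_+(B_x+B_z)B_y\Big].\tag{6}
$$

Here $g_\pm=(g_1\pm g_2)/2$, with

$$
g_j=\frac{2(3S+8s_j)}{|R_j|^2}\Big(\frac3{|D_j|^2}+\frac8{|R|^2}\Big),\qquad
g=8\Big(\frac{3S+8s_1}{|R_1R|^2}-\frac{3S+8s_2}{|R_2R|^2}+\frac{3d}{|R_1R_2|^2}\Big).
$$

*Small drift.* Put

$$p=P^{-2},\qquad H=\tfrac p3+\tfrac18,\qquad H'=H+\tfrac{p^2}3,\qquad \Theta=\tfrac{41}{576}S^2+\tfrac1{18}d^2.$$

The prefactor in (6) is $-\varepsilon^4g_0(1-p\Theta+\cdots)$ with $g_0>0$. Absorbing the last factor into the $g$'s, we find

$$
g_-=\tfrac89Hd+\cdots,\qquad g=\tfrac{11}{27}d-k_1S^2d+\cdots,\qquad g_+=\tfrac{14}9HS-k_2S^3-k_3Sd^2+\cdots,
$$
$$
k_1=\tfrac1{64}+\tfrac4{243}+\tfrac{451}{15552}p,\quad
k_2=\tfrac29\big(\tfrac7{36}H'+\tfrac7{512}+\tfrac{287}{576}pH\big),\quad
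k_3=\tfrac29\big(\tfrac{15}{36}H'+\tfrac7{18}pH\big).
$$

Summing the four pairs gives

$$
\mathbf B\cdot\alpha_4\mathbf B=-g_*(U_yB_x-U_xB_y)B_z+O(|\mathbf U|^3),\qquad g_*=\tfrac2{27}g_0(35-24p).\tag{7}
$$

Suppose the horizontal part of $\mathbf U$ is $\lambda\mathbf u$, and take $\mathbf B=\mathbf u$. The cubic terms not displayed above cancel in the sum, which leaves

$$
\mathbf u\cdot\alpha_4\mathbf u=32g_0(2k_1+3k_2-k_3)\,\lambda^2U_z\,u_xu_y(u_x^2-u_y^2)+O(|\mathbf U|^5).\tag{8}
$$

Note that $3k_2>k_3$. Also $g_*>0$, by the hypothesis on $P$.

Choose $\psi$ so that $e=\lambda e_0$ with $e_0$ fixed, and let $\mathbf t=(\mathbf e_z-n'_z\mathbf m)/|\mathbf n'|$. The antisymmetric part of $\alpha$ adds only a scalar to $\mathcal A$. By (7) and (8), the traceless part of $\mathcal A_4$ in the basis $(\mathbf u,\lambda\mathbf t)$ is

$$
\lambda^2\begin{pmatrix}b_2&b_1\\-b_3&-b_2\end{pmatrix}+O(\lambda^3),
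$$
$$
b_1=\frac{g_*s_\varphi}{|\mathbf n'|^2}>0,\qquad b_2=\frac{g_*e_0}{2|\mathbf n'|},\qquad b_3=16g_0(2k_1+3k_2-k_3)s_\varphi c_\varphi^2>0.
$$

For $b_2^2<b_1b_3$ this proves property 2. With $\Gamma_0=\sqrt{b_1b_3-b_2^2}$,

$$
\Gamma=\lambda^2\Gamma_0+O(\lambda^3),\qquad \mathbf r_B=\mathbf u+\lambda\frac{i\Gamma_0-b_2}{b_1}\mathbf t+O(\lambda^2).
$$

*Eddy viscosity.* At zero drift, a long wave $\mathbf V$ creates the sideband

$$\mathbf w=-\frac{ia_k\mathbf X}{P|\mathbf k+\kappa\mathbf n|^2},$$

where $\mathbf X$ is the part of $(\mathbf k\cdot\mathbf V)\mathbf f_k+\kappa(\mathbf f_k\cdot\mathbf n)\mathbf V$ orthogonal to $\mathbf k+\kappa\mathbf n$. The sideband feeds back $-i\kappa\bar a_k\Pi[(\mathbf f_k\cdot\mathbf n)\mathbf w+(\mathbf n\cdot\mathbf w)\mathbf f_k]$. Expanding in $\kappa$ gives

$$
\mathcal V_2\mathbf V=-\frac{\Pi}{27P^3}\sum_{\mathbf k}\Big[(\mathbf f_k\cdot\mathbf n)^2\big(\mathbf V-\tfrac23(\mathbf k\cdot\mathbf V)\mathbf k\big)-2(\mathbf k\cdot\mathbf V)(\mathbf k\cdot\mathbf n)(\mathbf f_k\cdot\mathbf n)\mathbf f_k\Big].
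$$

At $\psi=\varphi$ we have $\hat{\mathbf r}=\mathbf m$, $\hat{\mathbf m}\cdot\boldsymbol\ell=\ell_z$ and $\mathbf m\cdot\boldsymbol\ell=-s_\varphi\ell_z$. It follows that $\boldsymbol\ell\cdot\mathcal V_2\mathbf r$ is a nonzero multiple of $\ell_z(s_\varphi^2/3-1)$. Thus $|\xi|$ is of exact order $1/\lambda$, which gives property 3.

*The stress at order $\varepsilon^4$.* By (5), the pair contributes

$$
8G\Big[\frac{\mathbf{hh}}{|D|^2}-\operatorname{Re}\frac1{DD_1}(\mathbf f_k\mathbf h+\mathbf h\mathbf f_k)-\operatorname{Re}\frac1{DD_2}(\mathbf f_l\mathbf h+\mathbf h\mathbf f_l)\Big].
$$

Up to a positive factor, the part quadratic in the drift is

$$
-\Theta\,\mathbf{hh}+\big(\tfrac{23}{36}S^2+\tfrac49d^2\big)(\mathbf e_x\mathbf h+\mathbf h\mathbf e_x)-\tfrac{11}{27}Sd\,(\mathbf e_y\mathbf h+\mathbf h\mathbf e_y).
$$

The four pairs together give

$$
T_{xx}-T_{yy}=\tfrac{215}{72}(U_x^2-U_y^2),\qquad (T_{xz},T_{yz})=-\tfrac{629}{108}U_z\,(U_x,U_y).
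$$

As $\varphi=\psi\to\pi/4$, the directions of $\mathbf n$ and $\mathbf r$ tend to $(1,1,\sqrt2)$ and $(1,1,-\sqrt2)$. Those of $\mathbf U$ and $\boldsymbol\ell$ tend to $\pm(-1,1,0)$. The derivative of $T_{yy}-T_{xx}+\sqrt2(T_{yz}-T_{xz})$ at $(-1,1,0)$ along $(1,1,-\sqrt2)$ equals $4(\frac{215}{72}+\frac{629}{108})\ne0$. Property 4 therefore holds if we fix $\varphi$ slightly below $\pi/4$.

*The phase.* In the basis $(\mathbf u,\lambda\mathbf t)$, equation (7) shows that the traceless part of $\partial_{\mathbf U}\mathcal A_4[\mathbf r]$ is

$$\frac{g_*s_\varphi}{2|\mathbf n'|}\operatorname{diag}(1,-1)+O(\lambda).$$

The scalar part does not contribute, because $\boldsymbol\ell_B\cdot\bar{\mathbf r}_B=0$. To leading order, the first factor in $\mathcal K$ is thus a nonzero real multiple of $(b_2+i\Gamma_0)/(i\Gamma_0)$.

By (4) and $\boldsymbol\ell\cdot\mathbf r=0$, the second factor is, to leading order, a nonzero real multiple of

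$$
s_\psi\,\mathbf r_B\cdot\mathbf r_B+\mathbf r_B\cdot\hat{\mathbf r}_B
=-\lambda c_\varphi\Big(e_0+\frac{2s_\varphi}{|\mathbf n'|}\frac{i\Gamma_0-b_2}{b_1}\Big)+O(\lambda^2)
=-\frac{2i\lambda s_\varphi c_\varphi\Gamma_0}{b_1|\mathbf n'|}+O(\lambda^2).
$$

Since $|\xi|$ is of order $1/\lambda$, the number $\mathcal K$ is a real multiple of $(b_2+i\Gamma_0)(1+O(\lambda))$. The sign of the multiple is independent of $e_0$. As $e_0$ varies, the limiting argument covers $(0,\pi)$ or $(-\pi,0)$. Choosing $e_0$, and then $\lambda$ small, gives property 5.

Finally, by property 1, the nilpotent point continues to all nearby directions $\mathbf n$. The other conditions are open, so $\mathbf n$ can be taken rational. ∎

We now turn to the dynamo transition. Fix $\mathbf n$ as in Lemma 1 and let $k_0\to\infty$.

**Lemma 2.** *For every large even $k_0$, there is a parameter point near which (1)–(2) has an exponentially attracting four-dimensional local centre manifold in $\mathcal X$. In a rotating frame, the magnetic amplitude $A$ and the velocity amplitude $C$ obey*

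$$
\dot A=(\mu+i\delta)A+C\bar A+O_3,\qquad \dot C=\sigma C-e^{i\theta}A^2+O_3,\tag{9}
$$

*where $O_3$ denotes terms of third order in the amplitudes and $\theta_1<|\theta|<2\theta_1$. The parameters $(\mu,\sigma,\delta)$ take all values near zero. When $F_0$ alone varies, $d\delta/dF_0\neq0$, $|d\sigma/d\delta|<5P/L$, and $d\mu/d\delta\to0$ as $k_0\to\infty$.*

*Proof.* Introduce parameters $(f,\tau,\Delta)$ by

$$
\varepsilon^4=qf,\qquad \operatorname{tr}M=2q\tau,\qquad \tfrac14(\operatorname{tr}M)^2-\det M=q^2\Delta.
$$

Restrict $\mathbf U$ to a plane through the point of Lemma 1, transverse to the nilpotent curve. By property 1, these equations determine $\mathbf U$. It lies within $O(\varepsilon^2)$ of that point, and its derivatives in $(f,\tau,\Delta)$ are $O(\varepsilon^2)$.

For each fixed $j$, the eigenvalues of (3), divided by $q^2$, converge to

$$
-j^2-ijf(\gamma\pm i\Gamma),\qquad -Pj^2-ij\Big(\tau\pm\sqrt{\Delta+2iPjf\Gamma\xi}\Big).\tag{10}
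$$

Their parameter derivatives converge as well. In particular, the laminar flow is a kinematic dynamo when $f\Gamma>1$.

Take $f=1/\Gamma$, $\Delta=\xi^2-4P^2$ and $\tau=\gamma/\Gamma-\xi$. At $j=2$ the square root is $\xi+2iP$. One magnetic eigenvalue $\lambda_B$ at $j=1$, and one velocity eigenvalue $\lambda_V$ at $j=2$, are then neutral in the limit, with $\lambda_V=2\lambda_B$. The Doppler terms respect this ratio.

Apart from their complex conjugates, all other eigenvalues are damped. For the magnetic ones this is clear from (10). For the velocity, the imaginary part of the root has modulus less than $P|j|$ exactly when $\Delta>\xi^2-P^2j^2$, that is, when $|j|>2$. To handle large $j$ uniformly, note that (3) bounds the real parts by

$$
-\min(1,P)\kappa^2+\text{const}\cdot|\kappa|\big(q+\varepsilon^2|\kappa|+\sqrt{q|\kappa|}\big).
$$

For small $\varepsilon$, this is negative when $|j|$ exceeds a fixed bound.

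Set $\mu=\operatorname{Re}\lambda_B$, $\sigma=\operatorname{Re}\lambda_V$ and $\delta=\operatorname{Im}(\lambda_B-\lambda_V/2)$. In the limit (10), $\mu$ depends only on $f$, and $\sigma$ does not depend on $\tau$. The derivatives $\partial_f\mu$, $\partial_\Delta\sigma$ and $\partial_\tau\delta$ are nonzero. The Jacobian is therefore invertible. For large $k_0$ there is an exact resonance point, at which $(\mu,\sigma,\delta)$ are local coordinates.

At fixed drift, $\varepsilon\partial_\varepsilon f$ and $\varepsilon\partial_\varepsilon\tau$ are bounded, whereas

$$
\varepsilon\partial_\varepsilon\Delta=4\Delta+2\varepsilon^6q^{-2}\big(\boldsymbol\ell\cdot M_4\mathbf r+o(1)\big).
$$

By property 4 this is of exact order $\varepsilon^{-2}$. Changing $F_0$ thus amounts, asymptotically, to changing $\Delta$. From (10), $\partial_\Delta\mu=0$ and $|\partial_\Delta\sigma/\partial_\Delta\delta|=4P/|\xi|$. This proves the claims about $F_0$.

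For fixed $k_0$, the centre manifold theorem for semilinear parabolic equations [15] gives the required manifold, of class $C^3$. Sector indices add modulo $k_0$. The only quadratic terms are therefore $c_1C\bar A$ in the $A$ equation and $c_2A^2$ in the $C$ equation.

To find them, let $\mathcal L$ be the linear operator of the receiving sector, without the Doppler term. Let $\Phi$ parametrise its invariant plane, and let $\Psi$ be the spectral projection in these coordinates. For a quadratic source $\mathcal N$, solve

$$\mathcal Lw+\mathcal N=\Phi\mathbf c$$

for a vector $\mathbf c$ and a field $w$ with no long-wave component. As $q\to0$, $w$ tends to the corresponding second-order term of the cell solution. Averaging then shows that $\mathbf c$ is $-i\kappa$ times the corresponding second-order term of the mean flux, up to $O(q^2)$.

Both $\Psi w$ and the restricted operator are $O(q)$, so $\Psi\mathcal N=\mathbf c+O(q^2)$. The errors are even in $\varepsilon$. They vanish at $\varepsilon=0$, because transverse plane waves along $\mathbf n$ do not interact. They are therefore $O(\varepsilon^2q^2)$.

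The eigenprojection of $\mathcal M_V$ for $\lambda_V$ is

$$\frac{\varepsilon^2}{2q(\xi+2iP)}\big(\mathbf r\otimes\boldsymbol\ell+o(1)\big).$$

Consequently

$$
c_1\sim-iq\varepsilon^4\,\boldsymbol\ell_B\cdot\partial_{\mathbf U}\mathcal A_4[\mathbf r]\,\bar{\mathbf r}_B,\qquad
c_2\sim-\frac{i\varepsilon^4\,\boldsymbol\ell\cdot Q_2(\mathbf r_B)}{\xi+2iP},
$$

and $-c_1c_2\sim q\varepsilon^8\mathcal K$. Rescale the amplitudes, and rotate $A$ and $C$ at the frequencies $\frac12\operatorname{Im}\lambda_V$ and $\operatorname{Im}\lambda_V$. This gives (9), with $\theta\to\arg\mathcal K$. ∎

We next establish period doubling in the quadratic part of (9), normalised so that $\mu=-1$. Write

$$A=\sqrt Z\,e^{i\phi},\qquad C=(X+iY)e^{2i\phi},\qquad w=Y+\delta.$$

The phase obeys $\dot\phi=w$ and decouples, leaving

$$
\dot Z=2(X-1)Z,\qquad \dot X=\sigma X+2wY-Z\cos\theta,\qquad \dot Y=\sigma Y-2wX-Z\sin\theta.\tag{11}
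$$

**Lemma 3.** *Given $m$, there are $\theta_1\in(0,1)$, $\sigma_1>0$, numbers $\delta_0>\dots>\delta_m>\delta_c>0$, and a section $\Sigma\subset\{Z=Z_0\}$ with the following properties. Suppose $\theta_1\le|\theta|\le2\theta_1$, $\sigma_1\le\sigma\le2\sigma_1$ and $\delta\theta>0$.*

- *If $|\delta|=\delta_j$, then (11) has a hyperbolic attracting periodic orbit crossing $\Sigma$ exactly $2^j$ times.*
- *If $|\delta|=\delta_c$, the return map has a trapping rectangle in which an iterate has a topological horseshoe.*

*Proof.* By complex conjugation we may take $\delta,\theta>0$. Put $\rho=|C|$. For $\sigma=0$, system (11) has a curve of equilibria $Z=w=0$, $X>0$. On it $X=X(\rho):=\sqrt{\rho^2-\delta^2}$, and the transverse eigenvalues are $2(X-1)$ and $-2X$.

*The burst.* Let $\sigma=0$, and follow the unstable orbit of the equilibrium $X=x\in(1,3)$. Along it

$$
\frac{d}{dt}\big(e^{2t}Zw\big)=-e^{2t}Z^2\sin\theta.\tag{12}
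$$

When $\theta=0$, this gives $w\equiv0$. Then $\dot X=-Z$ and $dZ/dX=-2(X-1)$, so the orbit ends at $X=2-x$.

In the variables $(A,C)$, the equilibria with $A=0$ and $\rho^2<1+\delta^2$ form a normally attracting manifold. The final value $\rho_\infty$ therefore depends smoothly on $(x,\theta)$. In particular,

$$J^2:=\rho_\infty^2-\delta^2\to(2-x)^2\qquad\text{as }\theta\to0,$$

in $C^1$ on compact subsets of $(1,3)$.

For small $\theta>0$, we claim that $J^2>0$ and that the orbit ends at $X=+J$. By (12), $w<0$ and $Z|w|\ge ke^{-2t}$ for $t\ge0$, with some $k>0$. Hence

$$\rho^2-\delta^2=X^2+w^2-2\delta w\ge2\delta|w|.$$

The amplitude $A$ solves a linear equation whose coefficients converge exponentially. Its limiting exponents are $-1\pm\sqrt{\rho_\infty^2-\delta^2}$.

If $\rho_\infty\le\delta$, then $Z=O(t^2e^{-2t})$. This forces $\rho^2-\delta^2\ge k'/t^2$, which contradicts the exponential convergence of $\rho$. So $J>0$, and $X$ tends to $J$ or $-J$. In the second case $Z=O(e^{-2(1+J)t})$, which would make $w$ unbounded. This proves the claim.

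*The slow passage.* Fix such a $\theta$, and let $\sigma>0$ be small. The plane $Z=0$ is invariant, and on it $\dot\rho=\sigma\rho$. Within this plane, the curve of equilibria is normally attracting. It persists as a slow curve with $X=X(\rho)+O(\sigma)$.

In three dimensions, the slow curve is attracting for $X<1$ and of saddle type for $X>1$. Near compact arcs of either kind, take Fenichel coordinates $(\tilde\rho,\chi,Z)$ [16], with $\chi=Z=0$ on the curve. In the attracting chart, $\tilde\rho$ labels stable fibres and $\dot{\tilde\rho}=\sigma\tilde\rho$. In the saddle chart the same equation holds up to $O(\chi Z)$, and $\chi$ decays exponentially. Let $\Sigma$ be the section $Z=Z_0$ in the saddle chart, with $Z_0$ small and coordinates $x=X(\tilde\rho)$ and $\chi$.

The flight from $\Sigma$ to the attracting chart takes bounded time and is smooth in $\sigma$. It arrives on a fibre with $X(\tilde\rho)=X_{\rm in}$, where $X_{\rm in}=J(x)$ when $\sigma=\chi=0$. Afterwards $\chi$, $Z$ and their derivatives with respect to the starting point decay exponentially. Between the two charts they are $O(e^{-k/\sigma})$. Thus $\tilde\rho$ grows as $e^{\sigma t}$, up to exponentially small errors, until the orbit returns to $\Sigma$ at $(x',\chi')$.

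Integrate $d\ln Z/dt=2(X-1)$ over this passage. The difference $X-X(\tilde\rho)$ is $O(\sigma+|\chi|+Z)$. Its integral is bounded in $C^1$ as a function of the entry and exit data; near the exit, use $Z$ as the integration variable. Since $dt=d\tilde\rho/(\sigma\tilde\rho)$ up to exponentially small errors,

$$
I(x')=I(X_{\rm in})+O(\sigma),\qquad \chi'=O(e^{-k/\sigma}),\qquad I(x)=\int_0^x\frac{s(s-1)}{s^2+\delta^2}\,ds,
$$

with both errors in $C^1$. Here $x'>1$, so $I'(x')>0$.

As $\sigma\to0$, the return map therefore converges in $C^1$ to a map whose image lies in $\chi=0$. On that line the limit is given by $I(x')=I(J(x))$. The function $I(J)$ is $C^1$ in $J^2$ up to $J=0$. As $\theta\to0$, this interval map in turn converges in $C^1$ to the map $\mathcal F_\delta$ defined by

$$
I(\mathcal F_\delta(x))=I(|2-x|),\qquad \mathcal F_\delta(x)\ge1.\tag{13}
$$

*The interval map.* The function $I$ has a nondegenerate minimum at 1. Hence $\mathcal F_\delta$ extends to a $C^1$ map on $[1,3]$, depending continuously on $\delta$. It equals 1 at both ends, and its only critical point is a maximum at $x=2$.

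The maximum value is the root $x>1$ of $I(x)=0$. It tends to $3/2$ as $\delta\to\infty$, and to infinity as $\delta\to0$. There is thus an interval of $\delta$ on which the maximum stays in $[2,3]$ and passes from 2 to 3 as $\delta$ decreases. At one end the critical point is fixed. At the other the map is full.

We use the intermediate value theorem of kneading theory [17]: a continuous path of $C^1$ unimodal maps realises every admissible kneading sequence between those at its ends. The period-doubling sequences increase in the kneading order and precede the sequence of period three. Successive applications of the theorem give $\delta_0>\dots>\delta_m>\delta_c$. At these values the critical point has least period $1,2,\dots,2^m$ and 3, respectively.

The critical orbits are superattracting, so they survive both $C^1$ limits. At $\delta_c$, a slight enlargement of $[\mathcal F^2(2),\mathcal F(2)]$ lies in $(1,3)$ and maps into its own interior. The period-three orbit gives positive entropy. Some iterate therefore has two disjoint intervals, each mapped across a neighbourhood of both. The trapping and crossing properties survive $C^0$ perturbation.

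Choose $\theta_1$ small, and then $\sigma_1$ small. All estimates are uniform on the stated compact parameter ranges. ∎

*Proof of the Theorem.* Take $\theta_1,\sigma_1$ and the $\delta_j$ from Lemma 3. Apply Lemma 1 with $L>40P\delta_0/\sigma_1$, and then Lemma 2 with $k_0$ large. For small $h>0$, choose the drift and an initial forcing so that

$$
(\mu,\sigma,\delta)=h\,\big(-1,\ \tfrac32\sigma_1,\ \delta_0\operatorname{sgn}\theta\big).
$$

Now vary $F_0$ alone. By Lemma 2, $|\delta/\mu|$ passes monotonically through $\delta_0,\dots,\delta_m,\delta_c$, while $\sigma/|\mu|$ stays in $(\sigma_1,2\sigma_1)$. This defines $F^{(0)},\dots,F^{(m)},F^{(c)}$. Their order of magnitude follows from $\varepsilon^4\sim q/\Gamma$.

Divide the amplitudes by $|\mu|$, and multiply time by $|\mu|$. On bounded sets, the remainders in (9) become $O(h)$ in $C^1$, uniformly in time.

Each periodic orbit of Lemma 3, multiplied by the phase circle, is a normally hyperbolic attracting torus of the quadratic system. In the fixed frame, the exact time-one map is a rigid rotation composed with an $O(h)$ perturbation of the time-one map of the quadratic system. The latter commutes with the rotation, so its hyperbolicity estimates do not depend on the rotation angle. The tori therefore persist for small $h$ [18]. By transversality they meet $\Sigma$ in $2^j$ cyclically permuted circles. This proves (a).

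At $F^{(c)}$, the trapping and crossing properties hold for every value of the phase. The trapping region gives a compact attracting set. Within it, any arc crossing either horseshoe strip has subarcs whose images, under the chosen iterate, cross the two strips. Nested subarcs realise every binary itinerary. An iterate of the return map thus has a compact invariant set that factors onto the full two-shift. Return times are bounded, so the flow has positive entropy. This proves (b).

All these sets lie in compact regions where $A\ne0$, which bounds the magnetic energy below. They attract in $\mathcal X$ because the centre manifold is exponentially attracting. The conditions used for persistence are open in the parameters. ∎

In conclusion, the Taylor-Green dynamo at $P=1$, and at every $P>\sqrt{24/35}$, has period-doubled states of arbitrarily high order followed by chaos, with the forcing amplitude as the only varying parameter. The simulations of [3] showed three doublings at one Prandtl number. Here any finite number is proved for the untruncated equations and the exact force. The drift supplies the parity breaking needed for both $\alpha$-effects. A slowly growing velocity wave then pumps the field, and each magnetic burst depletes that wave.

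The theorem does not cover the case $k_0=2$ with zero drift simulated in [3]. Our drift is small compared with $\eta k_0$, but it exceeds the speed of the vortices. The solutions satisfy (1) in the whole box, but they attract only within $\mathcal X$. We do not resolve the transitions between successive tori or claim an infinite cascade at fixed drift, since the wave phase decouples only approximately. Chaos here means positive topological entropy; whether typical orbits are chaotic remains open.
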